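\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\R{\mathbb R}
\def\PP{\mathbb P}
\def\EE{\mathbb E}

\begin{document}

\title[Harnack Inequality for Hessian Matrices]{A Harnack Inequality for Hessian Matrices\\
of Log Ground States on Unconditional Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove matching upper and lower bounds for the Hessian of the logarithm of
the Dirichlet ground state on a convex domain which is symmetric in the
coordinate hyperplanes. The dimension is at most five, and the constants do
not depend on the domain. This establishes Jerison's conjectured Harnack
inequality for such domains.
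\end{abstract}
\maketitle

\section{Introduction}

Brascamp and Lieb \cite{BL} proved that the first Dirichlet eigenfunction $u$
of a bounded convex domain is log-concave. The Hessian of $f=-\log u$ is
positive definite by \cite{CF} and \cite{KL}, and Andrews and Clutterbuck
\cite{AC} bounded it from below in terms of the diameter. On an elongated
domain, however, $u$ has several length scales, which in general differ from
those of the domain. See \cite{J1}, \cite{GJ} and \cite{B2}. Jerison has
conjectured a Harnack inequality which sees all of these scales: on the set
$\{u\ge\frac12\max u\}$, the Hessian of $f$ should be comparable, as a matrix
and with dimensional constants, to its value at the maximum point. We refer to
\cite{J2} and \cite{B1} for this circle of questions. The closest result known
to us is due to Beck \cite{B1}, who proved sharp second derivative estimates
near the maximum on planar convex domains.

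In this paper, we prove the conjectured inequality in dimensions up to five for
unconditional convex domains, that is, convex domains invariant under each of
the reflections $x_i\mapsto-x_i$. No regularity of the boundary and no relation
among the length scales is assumed. The symmetry is used throughout the proof,
and we do not settle the conjecture for convex domains without it.

We use the following notation. The domain $\Omega\subset\R^n$ is bounded,
convex and unconditional. Its first Dirichlet eigenvalue is
$\lambda=\lambda_1(\Omega)$, and its ground state is normalized by
$u(0)=\max u=1$. Subscripts on $u$ and $f=-\log u$ denote partial derivatives.
We define the lengths $L_i>0$ by $f(L_ie_i)=1$, and we label the coordinates so
that
\[
L_1\ge L_2\ge\cdots\ge L_n.
\]
For $a>0$ and $R>0$, we set
\[
K_a=\{f\le a\},\qquad dm=u^2\,dx,\qquad v(R)=\prod_{k=1}^n\min(R,L_k).
\]
Unless indicated otherwise, the positive constants $c$, $C$, $\delta$ and the
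level $a'\ge a$ depend only on $n$ and $a$. In the course of a proof we may
decrease $c,\delta$ and increase $C,a'$ finitely many times.

Our result is the following.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$ be a bounded unconditional convex domain, with
$2\le n\le5$, and let $a>0$.

$\operatorname{(a)}$ For $i=1,\dots,n$,
\[
|\nabla f_i|\le CL_i^{-2}\quad\text{in }K_a.
\]

$\operatorname{(b)}$ As symmetric matrices,
\[
c\operatorname{diag}(L_1^{-2},\dots,L_n^{-2})\le(f_{ij})\le
C\operatorname{diag}(L_1^{-2},\dots,L_n^{-2})\quad\text{in }K_a.
\]
In particular, $C^{-1}\nabla^2f(0)\le\nabla^2f(x)\le C\nabla^2f(0)$ for all
$x\in K_a$.
\end{theorem}

Jerison's inequality is the case $a=\log2$ of Part (b). Part (a) is stronger
than the upper bound in Part (b), since it bounds a mixed derivative $f_{ij}$
by the smaller of $L_i^{-2}$ and $L_j^{-2}$ instead of their geometric mean.
Ordinary interior estimates give only $|\nabla^2f|\le CL_n^{-2}$.

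Let us indicate how the theorem is proved. The function $f_i$ is harmonic for
the operator $\Delta-2\nabla f\cdot\nabla$, and it is the potential of the
boundary flux $|\nabla u|^2\nu_i$, where $\nu$ is the outer normal. The Rellich
identity controls the total flux, so the task is to limit its concentration. We
measure the flux in a ball $B_R(z)$ by the gradient of
$z\mapsto\lambda_1(\Omega\cap B_R(z))$. This function is convex, and hence a
large flux in one ball forces a large flux in many others. The resulting bounds
are summable over the scales $R$ with a power to spare, except for the longest
direction in dimension five. That case is critical and requires a separate
argument without losses.

Section \ref{sec-level} treats the level sets of $u$ and the diffusion
associated with $u$. In Section \ref{sec-eig}, we estimate the eigenvalues of
$\Omega\cap B_R(z)$. Theorem \ref{main} is proved in Section \ref{sec-hess}.

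\section{Level Sets and the Ground State Diffusion}\label{sec-level}

Under Hausdorff convergence of convex domains, ground states converge uniformly
and locally smoothly. We may therefore assume that $\partial\Omega$ is strictly
convex, real analytic and not a sphere. It then meets every sphere in a set of
zero surface measure. We extend $u$ by zero. We use freely Pr\'ekopa's theorem
\cite{P} that marginals of log-concave functions are log-concave, and the
convexity of $\lambda_1$ under Minkowski combinations \cite{BL}. By discretizing
time, Pr\'ekopa's theorem also applies to Wiener integrals, as in \cite{BL}.

The function $f$ is convex and even in each variable, hence nondecreasing in
each $|y_k|$. Thus $f\le1$ on the convex hull of the points $\pm L_ke_k$, and
\be\label{decay}
f(y)\ge\max_k\frac{|y_k|}{L_k}-1.
\ee
In particular, $m(\Omega)$ is comparable to $L_1\cdots L_n$.

In the next two lemmas we write $y=(y',y'')\in\R^i\times\R^{n-i}$. Let
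$\lambda(y')$ be the first eigenvalue of the section
$\{y'':(y',y'')\in\Omega\}$. It is $+\infty$ for an empty section, and for $i=n$
it is $0$ on $\Omega$. Set $E_i=\lambda-\lambda(0)$.

\begin{lemma}\label{energy}
We have $0<E_i\le CL_i^{-2}$. For $x\in\R^n$ and $L_i\le R\le\infty$,
\be\label{local-energy}
\int_{B_R(x)}u_i^2\,dy\le CL_i^{-2}v(R).
\ee
\end{lemma}

\begin{proof}
The function $\eta(y')=\lambda(y')-\lambda(0)$ is nonnegative, convex and even
in each variable. Applying the Rayleigh inequality on each section, we get
\[
\int|\nabla'u|^2\,dy+\int\eta\,dm\le E_i\,m(\Omega).
\]
So $E_i>0$. Let $s=\pi\sqrt{i/(2E_i)}$. The product of $(-s,s)^i$ and the
section at $(s,\dots,s)$ lies in $\Omega$. Hence
$\eta(s,\dots,s)\ge E_i-i\pi^2/(4s^2)=E_i/2$. By convexity,
$\eta(is\,e_k)\ge E_i/2$ for some $k\le i$, and then
$\eta(y')\ge E_i|y_k|/(2is)$ for $|y_k|\ge is$. Therefore
\[
cL_k\,m(\Omega)\le\int|y_k|\,dm\le3is\,m(\Omega).
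\]
Since $L_i\le L_k$, the first assertion follows.

For a cutoff function $\chi=\chi(y')$, we have
$\int|\nabla(\chi u)|^2=\lambda\int\chi^2u^2+\int|\nabla\chi|^2u^2$. Using the
Rayleigh inequality on sections again, we obtain
\[
\int|\nabla'(\chi u)|^2\,dy\le\int(E_i\chi^2+|\nabla\chi|^2)\,dm.
\]
Take $\chi=1$ for $|y'-x'|\le R$ and $\chi=0$ for $|y'-x'|\ge2R$. By
(\ref{decay}), the support of $\chi$ has $m$-measure at most $Cv(R)$. This gives
(\ref{local-energy}).
\end{proof}

\begin{lemma}\label{margin}
For every $a>0$, there are $\delta$ and $a'$ such that
\[
K_a+\delta\prod_{k=1}^n[-L_k,L_k]\subset K_{a'}.
\]
Consequently, $cv(R)\le m(B_R(x))\le Cv(R)$ for $x\in K_a$ and $R>0$. Moreover,
$cL_n^{-2}\le\lambda\le CL_n^{-2}$.
\end{lemma}

\begin{proof}
By convexity and symmetry, it suffices to prove
$K_a+\delta L_ie_i\subset K_{a'}$. We do so for all $a$, by descending induction
on $i$.

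Let $U(y')=\|u(y',\cdot)\|_{L^2}$, with $U=u$ if $i=n$. This function is
log-concave, and smooth where it is positive. There,
\[
U\Delta U+|\nabla U|^2=\int\big(|\nabla'u|^2+|\nabla''u|^2-\lambda u^2\big)dy''
\ge|\nabla U|^2-E_iU^2.
\]
The second derivatives of $U$ in directions orthogonal to $\nabla U$ are
nonpositive. So its second derivative in the direction of $\nabla U$ is at least
$-E_iU$. It follows that $|\nabla U|^2+E_iU^2$ is nondecreasing along the
gradient flow of $U$. Since $\liminf|\nabla U|=0$ along each flow line,
\be\label{gradU}
|\nabla U|\le\sqrt{E_i}\,U(0).
\ee
For $i=n$ this reads $|\nabla u|\le\sqrt\lambda$. Together with Lemma
\ref{energy}, it gives the bounds for $\lambda=E_n$.

Put $\Pi=\prod_{k>i}L_k$. By (\ref{decay}),
$U(y')^2\le C\Pi\,u(y',0)$. Let $x\in K_a$. Then $(x',0)\in K_a$, and the
induction hypothesis gives $U(x')^2\ge c\Pi$. By (\ref{gradU}),
$U(x'+\delta L_ie_i)^2\ge c\Pi$ for small $\delta$. Hence
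$(x'+\delta L_ie_i,0)\in K_{a'}$. Since $|x_k|\le CL_k$, the induction hypothesis
also gives $(x',(1+\delta)x'')\in K_{a'}$. The point
$x+\delta^2(1+\delta)^{-1}L_ie_i$ is a convex combination of these two points.
This completes the induction. The volume bounds follow from the inclusion and
(\ref{decay}).
\end{proof}

Let $X_t$ be the diffusion generated by $\Delta-2\nabla f\cdot\nabla$. It never
reaches $\partial\Omega$. Its semigroup $P_t$ is symmetric in $L^2(m)$, with
kernel
\[
k_t(x,y)=\frac{e^{\lambda t}p_t(x,y)}{u(x)u(y)},
\]
where $p_t$ is the Dirichlet heat kernel. The kernel $k_t$ extends continuously
to $\overline\Omega\times\overline\Omega$. All Brownian motions below have
generator $\Delta$. The first inequality in the next lemma is Wang's Harnack
inequality \cite{W}, and we recall its proof by coupling from \cite{ATW}.

\begin{lemma}\label{diffusion}
Let $t=r^2$, $p>1$, $x\in K_a$ and $y,z\in\Omega$.

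$\operatorname{(a)}$ We have
\[
|P_th(z)|^p\le e^{C_p|y-z|^2/t}P_t|h|^p(y),\qquad
|\nabla P_th|\le C_pr^{-1}(P_t|h|^p)^{1/p}.
\]

$\operatorname{(b)}$ Let $d=\lceil n+2a\rceil$. The process started at $y$ can be
coupled with a Brownian motion $Y$ in $\R^d$ so that $|Y_0|=|y-x|$ and
$|X_s-x|\le|Y_s|$ for all $s$.

$\operatorname{(c)}$ If $|y-x|\le Cr$, then
\[
|P_th(y)|^p\le\frac{C_p}{v(r)}\int|h|^p\,dm,\qquad
\PP_y\Big(\sup_{s\le t}|X_s-x|\ge R\Big)\le Ce^{-cR^2/t}.
\]

$\operatorname{(d)}$ We have
\[
\big(P_t|h|^{3/2}(x)\big)^{4/3}\le C\sup_{R\ge r}\frac1{v(R)}\int_{B_R(x)}h^2\,dm.
\]
\end{lemma}

\begin{proof}
Drive the processes from $y$ and $z$ by the same Brownian motion. Until they
meet, give the second an extra drift of length $|y-z|/t$ directed at the first.
Since $\nabla f$ is monotone, they meet by time $t$. By Girsanov's theorem,
$P_th(z)=\EE_y[Dh(X_t)]$, where $\EE D^q\le\exp(C_q|y-z|^2/t)$ for $q>1$. Also,
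$\|D-1\|_q\le C_q|y-z|/r$ when $|y-z|\le r$. H\"older's inequality gives (a).

By convexity,
\[
(\Delta-2\nabla f\cdot\nabla)|y-x|^2\le2n+4\big(f(x)-f(y)\big)\le2d.
\]
So (b) follows by comparison with a squared Bessel process. It implies the second
inequality in (c). The first follows by integrating the Harnack inequality over
$B_r(x)$ with respect to the invariant measure $m$.

For (d), let $A_0=B_r(x)$ and $A_l=B_{2^lr}(x)\setminus B_{2^{l-1}r}(x)$. By
H\"older's inequality and (c) with $p=8/7$,
\begin{align*}
P_t(|h|^{3/2}1_{A_l})(x)&\le\big(P_t1_{A_l}(x)\big)^{1/7}
\big(P_t(|h|^{7/4}1_{A_l})(x)\big)^{6/7}\\
&\le Ce^{-c4^l}\Big(\frac1{v(r)}\int_{A_l}h^2\,dm\Big)^{3/4}.
\end{align*}
We sum over $l$ and use $v(2^lr)\le2^{nl}v(r)$.
\end{proof}

\section{Local Eigenvalues}\label{sec-eig}

For $R>0$, set
\[
\mu_R(z)=\lambda_1(\Omega\cap B_R(z))-\lambda.
\]
This function is nonnegative, convex and even in each variable. It is the first
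eigenvalue of the diffusion killed on leaving $B_R(z)$. We denote the killed
semigroup by $Q_t$ and its ground state, normalized in $L^2(m)$, by $\varphi$.
Thus $\varphi u$ is the $L^2$-normalized Dirichlet ground state of
$\Omega\cap B_R(z)$.

Testing with a cutoff function and using Lemma \ref{margin}, we find
$\mu_R\le CR^{-2}$ on $K_{a'}$. By convexity and the same lemma,
\be\label{trivial}
\mu_R+\sum_kL_k|\partial_k\mu_R|\le CR^{-2}\quad\text{in }K_a.
\ee
Bounds for $\partial_k\mu_R$ always refer to both one-sided derivatives.

\begin{lemma}\label{phi}
There is $N_0=N_0(n,a)\ge1$ such that, for $z\in K_a$ and $R>0$,
\[
\varphi\le Cv(R)^{-1/2}\ \text{ in }\Omega,\qquad
\varphi\ge cv(R)^{-1/2}\ \text{ in }\Omega\cap B_{R/N_0}(z).
\]
\end{lemma}

\begin{proof}
All balls are centered at $z$. Since $\varphi\le e^{R^2\mu_R}P_{R^2}\varphi$, Lemma
\ref{diffusion}(c) gives the upper bound. So $M=\sup\varphi$ is comparable to
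$v(R)^{-1/2}$.

From $f(z+(1-\epsilon)(y-z))\le f(y)+\epsilon a$ we get
$m(B_R\setminus B_{(1-\epsilon)R})\le C\epsilon v(R)$. For a small fixed
$\epsilon$, the integral of $\varphi^2$ over $B_{(1-\epsilon)R}$ is then at least
$1/2$, and that of $\varphi$ is at least $cMv(R)$. Let $N\ge2$. By Lemma
\ref{diffusion}(b), $Q_{R^2}1_{B_{R/N}}\ge cN^{-d}$ on
$\Omega\cap B_{(1-\epsilon)R}$. Hence
\[
\int_{B_{R/N}}\varphi\,dm\ge\int\varphi\,Q_{R^2}1_{B_{R/N}}\,dm\ge cN^{-d}Mv(R),
\]
and $\varphi(y_0)\ge cN^{-d}M$ for some $y_0\in B_{R/N}$.

Let $s=R^2/N^2$ and $y\in\Omega\cap B_{R/N}$. By Lemma \ref{diffusion}(a),
\[
MP_s\varphi(y)\ge P_s\varphi^2(y)\ge c\big(Q_s\varphi(y_0)\big)^2\ge cN^{-2d}M^2.
\]
By Lemma \ref{diffusion}(c),
$\varphi(y)\ge Q_s\varphi(y)\ge M(cN^{-2d}-Ce^{-cN^2})$. We take $N=N_0$ large.
\end{proof}

We now relate $\mu_R$ to the boundary flux. For a fixed direction $i$, define
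\[
dS_i=|\nabla u|^2|\nu_i|\,d\sigma\ \text{ on }\partial\Omega,\qquad
\Omega_s=\{y:\ y\pm se_i\in\Omega\}.
\]
The set $\{(y,s):y\in\Omega_s\}$ is convex. Since $y_i\nu_i\ge0$, the Rellich
identity and (\ref{local-energy}) give
\be\label{rellich}
\int|y_i|\,dS_i=2\int u_i^2\,dy\le CL_i^{-2}\,L_1\cdots L_n.
\ee

\begin{lemma}\label{flux}
Let $z\in K_a$ with $z_i\ge0$. For all $R>0$,
\be\label{flux1}
|\partial_i\mu_R(z)|\le C\,\frac{S_i(B_R(z))}{v(R)}.
\ee
Suppose $\tau\ge2N_0R$, and put $H=\mu_{N_0R}(z+2\tau e_i)-\mu_{N_0R}(z)$. Then
\be\label{flux2}
\frac{S_i(B_R(z))}{v(R)}\le\frac{CH}{\tau}.
\ee
If $t\le R^2$, and $h(y)$ is the probability that the process from $y$ stays in
$B_R(z)$ but not in $\Omega_\tau$ during $[0,t]$, then
\be\label{flux3}
\int h\,dm\le Cv(R)R^2H.
\ee
\end{lemma}

\begin{proof}
Let $B$ be a ball centered at $z$. Let $\Lambda(s)$ and $\psi_s$ be the first
eigenvalue and the $L^2$-normalized ground state of $\Omega_s\cap B$. The function
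$\Lambda$ is convex. We first verify Hadamard's formula
\be\label{hadamard}
\Lambda'(0+)=\int_{\partial\Omega\cap B}|\nabla\psi_0|^2|\nu_i|\,d\sigma.
\ee
The domains are convex, so for small $s$ the functions $\psi_s$ are in $H^2$ of
their domains and have uniformly bounded gradients. Green's formula gives
\[
\big(\Lambda(s)-\Lambda(0)\big)\int\psi_s\psi_0
=\int_{\partial\Omega_s\cap B}\psi_0|\nabla\psi_s|\,d\sigma.
\]
The points of $\partial\Omega_s$ are $y-s\operatorname{sgn}(y_i)e_i$, with
$y\in\partial\Omega$ and $|y_i|\ge s$. At such a point $\psi_0/s$ is bounded. For
fixed $y\in B$ with $y_i\ne0$, it tends to $|\nabla\psi_0(y)||\nu_i(y)|$, and
$|\nabla\psi_s|$ tends to $|\nabla\psi_0(y)|$ by boundary Schauder estimates.
Dominated convergence yields (\ref{hadamard}).

Take $B=B_R(z)$. By inclusion of domains,
$\mu_R(z\pm se_i)\le\Lambda(s)-\lambda$, with equality at $s=0$. Now (\ref{flux1})
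follows from (\ref{hadamard}) and the upper bound in Lemma \ref{phi}.

Next take $B=B_{N_0R}(z)$. For $y\in B$ we have $|y_i|+\tau\le y_i+2\tau$. Hence
$(\Omega-2\tau e_i)\cap B\subset\Omega_\tau\cap B$, and
\[
\tau\Lambda'(0+)\le\Lambda(\tau)-\Lambda(0)\le H.
\]
With (\ref{hadamard}) and the lower bound in Lemma \ref{phi}, this gives
(\ref{flux2}).

Finally, assume $H<\infty$. Let $Q_t,\varphi$ correspond to killing outside $B$,
and $\widetilde Q_t,\widetilde\varphi$ to killing outside $\Omega_\tau\cap B$. By
\cite{AC}, the first two Dirichlet eigenvalues of a convex domain of diameter $D$
differ by at least $3\pi^2/D^2$. Expanding $\widetilde\varphi$ in the eigenfunctions
of $Q_t$, we get $1-\langle\varphi,\widetilde\varphi\rangle^2\le CR^2H$. Thus, with
$\mu=\mu_{N_0R}(z)$,
\[
\langle\varphi,(Q_t-\widetilde Q_t)\varphi\rangle
\le e^{-\mu t}-e^{-(\mu+H)t}\langle\varphi,\widetilde\varphi\rangle^2\le CR^2H.
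\]
By Lemma \ref{phi}, the left side is at least $cv(R)^{-1}\int h\,dm$.
\end{proof}

Set
\[
\rho_k=\min(1,R/L_k),\qquad
g_i(a,R)=R^2\sup_{K_a}\sum_{k\le i}L_k|\partial_k\mu_R|.
\]
Then $g_1\le\cdots\le g_n\le C$ by (\ref{trivial}). We shall apply Lemma
\ref{flux} with $\tau=\delta L_i$ and $R\le cL_i$. In that case, by Lemma
\ref{margin},
\be\label{Hg}
R^2H\le Cg_i(a',N_0R).
\ee
The next lemma is the main step. It bounds $g_i$ in terms of the shorter
directions.

\begin{lemma}\label{recursion}
There is $N=N(n,a)$ with the following property. For $R>0$, any subset $I$ of
$\{i+1,\dots,n\}$ and any $\theta_k\in(0,1]$,
\[
g_i(a,R)\le C\sum_{k\in I}\theta_k\,g_k(a',NR)
+C\rho_i^2\prod_{k\in I}\theta_k^{-1}\prod_{k>i,\ k\notin I}\rho_k^{-1}.
\]
\end{lemma}

\begin{proof}
By (\ref{trivial}), we may assume that $R/L_i$ is small. Put $\theta_k=\rho_k$ for
$k>i$, $k\notin I$. Let $\mu=\mu_{NR}$, where $N=2N_0$ and $N_0$ is taken for the
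enlarged level given by Lemma \ref{margin}.

We first bound an integral. Let $k\le i$ and $z\in K_{a'}$ with $z_k\ge0$. By
convexity and (\ref{flux1}),
\[
|\partial_k\mu(z)|\le\partial_k\mu(z+\delta L_ke_k)
\le Cv(R)^{-1}S_k\big(B_{NR}(z+\delta L_ke_k)\big).
\]
These balls lie in $\{y_k\ge\delta L_k/2\}$. A given point belongs to the ball
only for a set of $z\in K_{a'}$ of volume at most $Cv(R)$. So (\ref{rellich})
yields
\be\label{budget}
\int_{K_{a'}}\sum_{k\le i}L_k|\partial_k\mu|\,dz\le CL_i^{-2}\,L_1\cdots L_n.
\ee

Let $D=\delta\prod_{k\le i}[-L_k,L_k]\times\{0\}$, and let $O(z)$ be the oscillation
of $\mu$ on $z+D$. Since $\mu$ is convex, $O(z)$ is at most $C$ times the average
of $\sum_{k\le i}L_k|\partial_k\mu|$ on $z+2D$.

Fix $z\in K_a$, with nonnegative coordinates without loss of generality. Let $w$
range over the vectors with $w_k=0$ for $k\le i$ and $|w_k|\le\delta\theta_kL_k$ for
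$k>i$. Averaging over $w$ and using (\ref{budget}), we find one such $w$ with
\[
O(z+w)\le CL_i^{-2}\prod_{k>i}\theta_k^{-1}.
\]
Let $\bar w$ be obtained from $w$ by replacing the coordinates in $I$ by zero. Then
\[
O(z+\bar w)\le O(z+w)+CR^{-2}\sum_{k\in I}\theta_k\,g_k(a',NR).
\]
Since $|\bar w|\le R$, we have $B_R(z)\subset B_{2R}(z+\bar w)$. For $k\le i$, we
apply (\ref{flux1}) at $z$ and (\ref{flux2}) at $z+\bar w$, with $2\tau=\delta L_k$.
This gives
\[
L_k|\partial_k\mu_R(z)|\le CL_k\frac{S_k(B_{2R}(z+\bar w))}{v(2R)}\le C\,O(z+\bar w).
\]
The last three inequalities prove the lemma.
\end{proof}

\begin{lemma}\label{bounds}
The following bounds hold for every $a>0$.

$\operatorname{(a)}$ If $j-2\le i\le j\le n-1$ and $R\ge L_{j+1}$, then
$g_i(a,R)\le C\rho_i^{15/13}$.

$\operatorname{(b)}$ If $n=5$ and $L_5\le R\le L_4$, then
$g_1(a,R)\le C(L_4/R)^{41/13}\rho_1^{15/13}$.

$\operatorname{(c)}$ If $n=5$ and $R\ge L_5$, then
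\[
g_1(a,R)\le C\rho_1\min(A,A^{-1/4}),\qquad\text{where }
A=\frac{\rho_1}{\rho_2\rho_3\rho_4}.
\]
\end{lemma}

\begin{proof}
Each bound below is proved for all levels, and changes only by a constant factor
when $R$ is replaced by $NR$. So we omit the arguments of $g_k$.

(a) Here $\rho_k=1$ for $k>j$. Suppose $g_k\le C\rho_k^{\beta_k}$ for $i<k\le j$. Set
\[
\beta_i=2\Big(1+\sum_{i<k\le j}\frac1{1+\beta_k}\Big)^{-1},\qquad
s=\rho_i^{\beta_i},\qquad\theta_k=s^{1/(1+\beta_k)}.
\]
Lemma \ref{recursion} with $I=\{k:i<k\le j,\ \rho_k<\theta_k\}$ gives $g_i\le Cs$. We
obtain successively $\beta_j=2$, $\beta_{j-1}=3/2$ and $\beta_{j-2}=15/13$.

(b) The asserted bound equals $C(L_4/R)^2(L_4/L_1)^{15/13}$. By (\ref{trivial}),
we may assume that $L_4/L_1$ is small. We use (\ref{flux1}) with radius $R$, and
then (\ref{flux2}) and (\ref{Hg}) with radius $L_4$. Since
$v(L_4)/v(R)=(L_4/R)^4$, we get
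\[
g_1(a,R)\le C(L_4/R)^2g_1(a',N_0L_4).
\]
It remains to apply (a) with $j=3$.

(c) If $g_k\le Cb_k$ for $k\in I$, then $g_i\le Cs$, where
\be\label{product}
s^{|I|+1}=\rho_i^2\prod_{k\in I}b_k\prod_{k>i,\ k\notin I}\rho_k^{-1}.
\ee
Indeed, if $s\le b_k$ for all $k\in I$, we take $\theta_k=s/b_k$ in Lemma
\ref{recursion}. Otherwise $g_i\le g_k\le Cb_k\le Cs$ for some $k\in I$.

We have $\rho_5=1$. Taking $I=\{i+1,\dots,4\}$ for $i=4,3,2$, we obtain
$g_i\le Cb_i$ with
\[
b_4=\rho_4^2,\qquad b_3=\rho_3\rho_4,\qquad b_2=\rho_3\rho_4(\rho_2/\rho_3)^{2/3}.
\]
Now let $i=1$ and $\Gamma=g_1/\rho_1$. The choices $I=\emptyset$, $I=\{2\}$ and
$I=\{2,3\}$ in (\ref{product}) give
\[
\Gamma\le CA,\qquad\Gamma\le C(\rho_2/\rho_3)^{1/3},\qquad
\Gamma^3\le CA^{-1}(\rho_3/\rho_2)^{1/3}.
\]
The product of the last two inequalities is $\Gamma^4\le CA^{-1}$.
\end{proof}

\section{Bounds for the Hessian Matrices}\label{sec-hess}

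We first convert the bounds for $g_i$ into bounds for $\nabla f_i$. The first lemma
allows small losses in the exponents.

\begin{lemma}\label{subcritical}
Let $L_n\le r_0\le L_i$. Suppose that $g_i(b,R)\le C(n,b)\rho_i^{14/13}$ for all
$b>0$ and $R\ge r_0$. Then
\[
|\nabla P_{r_0^2}f_i|\le CL_i^{-2}\quad\text{in }K_a.
\]
If $r_0=L_n$, then also $|\nabla f_i|\le CL_i^{-2}$ in $K_a$.
\end{lemma}

\begin{proof}
Fix $x\in K_a$ with $x_i\ge0$. For $r\le L_i$, write $T=r^2$ and $\epsilon=r/L_i$.
By Lemma \ref{diffusion}(d) and (\ref{local-energy}),
\be\label{crude}
\big(P_t|f_i|^{3/2}\big)^{2/3}\le CL_i^{-1}\epsilon^{-n/2}
\quad\text{in }K_{a'},\ \text{ for }t\ge T/2.
\ee

Let $r\in[r_0,L_i]$. Let $\pi$ be the law of $X_T$ started at $x$. If $r=L_n$, we also
allow $\pi$ to be the normalized restriction of $m$ to $B_{\delta r}(x)$. We claim
that, for $T/2\le t\le T$,
\be\label{claim}
\int|f_i-P_tf_i|\,d\pi\le CL_i^{-1}\epsilon^{21/20}.
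\ee
By (\ref{crude}), it suffices to consider small $\epsilon$.

Let $A_s$ be the event that $X$ stays in $\Omega_s$ during $[0,t]$. We represent
$u(y\pm se_i)$ by killed Brownian motion and keep only the translates of paths in
$A_s$. This gives
\[
\frac{u(y\pm se_i)}{u(y)}\ge\EE_y\Big[\frac{u(X_t\pm se_i)}{u(X_t)};\,A_s\Big].
\]
Subtract $1$, divide by $s$, and let $s\to0$. Dominated convergence applies,
because $u$ is Lipschitz and $1/u(X_t)$ is integrable. We obtain
\be\label{shift}
|f_i-P_tf_i|(y)\le\liminf_{s\to0}s^{-1}\PP_y(A_s^c).
\ee
The law of the path under $\PP_\pi$ consists of Brownian increments, the constraint
to stay in $\Omega$, the final weight $u$, and an initial weight proportional to
$p_T(x,\cdot)$ or to $u1_{B_{\delta r}(x)}$. All of these are log-concave. Hence
$\Phi(s)=-\log\PP_\pi(A_s)$ is convex, and $\Phi(0)=0$. By (\ref{shift}) and Fatou's
lemma, with $\tau=\delta L_i$,
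\be\label{convexshift}
\int|f_i-P_tf_i|\,d\pi\le\Phi(\tau)/\tau.
\ee

Let $R=r\epsilon^{-\eta}$, with a small $\eta>0$. For small $\epsilon$ we have
$2N_0R\le\tau$. Let $h$ be the function in (\ref{flux3}), with $z=x$, and note that
$0\le h\le1$. By Lemma \ref{diffusion}(c), (\ref{flux3}) and (\ref{Hg}), for either
choice of $\pi$,
\begin{align*}
\PP_\pi(A_\tau^c)&\le Ce^{-cR^2/T}+C_p\Big(\frac1{v(r)}\int h\,dm\Big)^{1/p}\\
&\le Ce^{-c\epsilon^{-2\eta}}+C_p\big(\epsilon^{-n\eta+14(1-\eta)/13}\big)^{1/p}.
\end{align*}
Since $14/13>21/20$, we can fix $\eta$ near $0$ and $p$ near $1$ so that this is at
most $C\epsilon^{21/20}$. For small $\epsilon$ it is below $1/2$, and
(\ref{convexshift}) gives (\ref{claim}).

Let $w=f_i-P_Tf_i$, and let $\pi$ be the law of $X_T$. Its $L^1(\pi)$ norm is bounded
by (\ref{claim}), and its $L^{3/2}(\pi)$ norm by (\ref{crude}). By interpolation,
$\|w\|_{L^p(\pi)}\le CL_i^{-1}\epsilon^{41/40}$ for some $p=p(n)>1$. Lemma
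\ref{diffusion}(a) yields
\[
|\nabla(P_Tf_i-P_{2T}f_i)(x)|\le CL_i^{-2}(r/L_i)^{1/40}.
\]
We sum over $T=2^lr_0^2\le L_i^2$. The remaining term is $\nabla P_tf_i(x)$ with
$L_i^2<t\le2L_i^2$. It is bounded by $CL_i^{-2}$, by Lemma \ref{diffusion}(a) and
(\ref{crude}). This proves the first assertion.

Now let $r=r_0=L_n$. Since $uf_i=-u_i$, the function $u(f_i-P_tf_i)$ is annihilated
by $\partial_t-\Delta-\lambda$. In $B_{\delta r}(x)$ we have $c\le u\le1$ and
$|\nabla u|\le C/r$, and also $\lambda\le Cr^{-2}$. The interior gradient estimate on
$B_{\delta r}(x)\times[T/2,T]$ and (\ref{claim}), with the second choice of $\pi$, give
\[
|\nabla(f_i-P_Tf_i)(x)|\le Cr^{-1}L_i^{-1}\epsilon^{21/20}\le CL_i^{-2}.\qedhere
\]
\end{proof}

The next lemma treats the small scales in the critical case.

\begin{lemma}\label{critical}
Let $n=5$ and $R_*=L_4(L_4/L_1)^{1/41}$. There is $C_0=C_0(a)$ such that, if
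$L_4>C_0L_5$ and $R_*>L_5$, then
\[
|\nabla(f_1-P_{R_*^2}f_1)|\le CL_1^{-2}\quad\text{in }K_a.
\]
\end{lemma}

\begin{proof}
Let $\alpha_ke_k\in\partial\Omega$ with $\alpha_k>0$, so that $\alpha_k>L_k$. The closure of
$\Omega$ contains the convex hull of the points $\pm\alpha_ke_k$ and lies in
$\prod[-\alpha_k,\alpha_k]$. Hence $\min\alpha_k\le C\lambda^{-1/2}\le CL_5$. For large $C_0$
the minimum is attained at $k=5$, and therefore
\[
\Omega\subset\{|y_5|\le CL_5\}.
\]
Fix $x\in K_a$ with $x_1\ge0$. Write $y=(y',y_5)$, and set
\[
Z=\{y\in\overline\Omega:\ |y'-x'|\le\delta L_4\}.
\]
We choose $\delta$ so small that $(y',0)\in K_{a'}$ for $y\in Z$, that
$B_{\delta L_5}(x)\subset K_{a'}$, and that (\ref{flux2}) and (\ref{Hg}) apply at $x$ for
$i=1$ and $R\le4\delta L_4$. We then choose $C_0$ so large that
$Z\subset B_{2\delta L_4}(x)$ and $2L_5\le\delta L_4$.

We first estimate the kernel. Let $y\in Z$, $D=|x-y|$, $r\ge L_5$ and $t=r^2$. The
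point $y$ is within distance $Cr$ of $(y',0)\in K_{a'}$. By Lemma
\ref{diffusion}(c) and duality,
\[
\|k_t(y,\cdot)\|_{L^q(m)}\le C_qv(r)^{1/q-1},\qquad
\int_{|z-y|\ge D/2}k_t(y,z)\,dm(z)\le Ce^{-cD^2/t},
\]
for $1<q<\infty$. By interpolation, the $L^2(m)$ norm of $k_t(y,\cdot)$ on
$\{|z-y|\ge D/2\}$ is at most $Cv(r)^{-1/2}e^{-cD^2/t}$. The same bounds hold with $x$
in place of $y$. Now
\begin{gather*}
k_{2t}(x,y)=\int k_t(x,z)k_t(y,z)\,dm(z),\\
|\nabla_xk_{2t}(x,y)|^2\le\frac Ct\int k_t(x,z)k_t(y,z)^2\,dm(z),
\end{gather*}
where the second line is Lemma \ref{diffusion}(a). Every $z$ is at distance at least
$D/2$ from $x$ or from $y$. We split both integrals accordingly and use H\"older's
inequality, with exponents $(2,2)$ and $(2,4,4)$. This gives
\[
k_{2t}(x,y)+r|\nabla_xk_{2t}(x,y)|\le Cv(r)^{-1}e^{-cD^2/t}.
\]
Suppose $D\ge\delta L_5$. Then $k_t(\cdot,y)$, extended by zero to $t\le0$, is a
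nonnegative solution of the diffusion equation in $B_{\delta L_5/2}(x)$. The interior
Harnack and gradient estimates give
$|\nabla_xk_t(x,y)|\le CL_5^{-1}k_{4L_5^2}(x,y)$ for $t\le2L_5^2$. Since $v(r)$ is
comparable to $r^4L_5$ for $L_5\le r\le4L_4$, we conclude that
\be\label{green}
\int_0^{R_*^2}|\nabla_xk_t(x,y)|\,dt
\le C\int_{L_5}^{4R_*}\frac{e^{-cD^2/r^2}}{r^4L_5}\,dr
\le\frac{Ce^{-cD^2/R_*^2}}{D^3L_5}.
\ee

Let $\chi(y')$ be a cutoff function equal to $1$ for $|y'-x'|\le\delta L_4/2$ and to $0$
for $|y'-x'|\ge\delta L_4$. Put
\[
F=(\Delta+\lambda)(\chi u_1)=2\nabla\chi\cdot\nabla u_1+u_1\Delta\chi.
\]
On $\partial\Omega$ we have $u_1=-|\nabla u|\nu_1$. Green's formula for the Dirichlet heat
kernel gives, near $x$ and with $T=R_*^2$,
\be\label{representation}
\begin{aligned}
f_1-P_Tf_1&=\int_0^T\!\!\int_{\partial\Omega}k_t(\cdot,y)\chi|\nabla u|^2\nu_1\,d\sigma\,dt\\
&\qquad+\int_0^T\!\!\int_\Omega k_t(\cdot,y)uF\,dy\,dt-P_T\big((1-\chi)f_1\big).
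\end{aligned}
\ee
We estimate the gradients of the three terms at $x$.

For the first term, let $R$ range over the numbers $2^lL_5\le4\delta L_4$, $l\ge0$. By
(\ref{green}), (\ref{flux2}), (\ref{Hg}) and Lemma \ref{bounds}(c), its gradient is
bounded by
\[
C\sum_RR\,\frac{S_1(B_R(x))}{v(R)}\le C\sum_R\frac{g_1(a',N_0R)}{RL_1}
\le\frac C{L_1^2}\sum_R\min(A,A^{-1/4}).
\]
In this range $A=L_2L_3L_4/(L_1R^2)$ runs through a geometric progression. So the
last sum is bounded by an absolute constant.

For the second term, convexity of $f$ gives
\[
u|u_{1k}|\le u^2(f_{11}+f_{kk})+|u_1u_k|,
\]
and an integration by parts gives $\int u^2f_{kk}=2\int u_k^2$. Only the indices
$k\le4$ occur in $F$. Hence, by (\ref{local-energy}),
\[
\int u|F|\,dy\le CL_4^{-3}m(\Omega)\le CL_4^{-3}L_1^4L_5.
\]
On the support of $F$ we have $D\ge\delta L_4/2$. By (\ref{green}), the gradient of the
second term is at most
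\[
CL_1^{-2}(L_1/L_4)^6\exp\big(-c(L_1/L_4)^{2/41}\big)\le CL_1^{-2}.
\]

For the third term, we use Lemma \ref{diffusion}(a) with $p=5/4$, H\"older's
inequality, (\ref{crude}) and Lemma \ref{diffusion}(c). Its gradient is at most
\[
CR_*^{-1}L_1^{-1}(L_1/R_*)^{5/2}\exp\big(-c(L_1/L_4)^{2/41}\big).
\]
This is at most $CL_1^{-2}$, since $L_1/R_*=(L_1/L_4)^{42/41}$.
\end{proof}

We are ready to prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Part (a).} If $i=n$, then $\rho_i=1$ for $R\ge L_n$, and the hypothesis of Lemma
\ref{subcritical} with $r_0=L_n$ follows from (\ref{trivial}). If
$n-3\le i\le n-1$, it follows from Lemma \ref{bounds}(a) with $j=n-1$. This leaves
only the case $n=5$, $i=1$.

In that case, Lemma \ref{bounds}(a) with $j=3$ gives $g_1\le C\rho_1^{14/13}$ for
$R\ge L_4$. If $L_4\le C_0L_5$, Lemma \ref{bounds}(b) extends this bound to all
$R\ge L_5$. The constants now depend also on $C_0(a)$, which is harmless, and Lemma
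\ref{subcritical} applies with $r_0=L_5$.

Suppose $L_4>C_0L_5$. For $\max(R_*,L_5)\le R\le L_4$ we have
\[
L_4/R\le(L_1/L_4)^{1/41}\le\rho_1^{-1/41}.
\]
So Lemma \ref{bounds}(b) again gives $g_1\le C\rho_1^{14/13}$, and Lemma
\ref{subcritical} applies with $r_0=\max(R_*,L_5)$. If $r_0=L_5$, we are done. If
$r_0=R_*>L_5$, we add the estimate of Lemma \ref{critical}. This proves Part (a).

\medskip

{\bf Part (b).} Fix $x\in K_a$ and $e\in\R^n$ with components $e^k$. Write
$W=\sum f_{ij}(x)e^ie^j$. Since $f$ is convex,
$W\le n\sum f_{ii}(x)(e^i)^2$. So the upper bound follows from Part (a).

For the lower bound, let $T>0$ and consider
\[
G(x,\xi)=f(x)-\log\EE_x\,e^{-\xi\cdot(X_T-x)}+T|\xi|^2.
\]
Let $\beta$ be a Brownian motion started at $0$. By the Cameron--Martin formula,
\[
e^{-G(x,\xi)}=e^{\lambda T}\,\EE\big[u(x+\beta_T-2T\xi);\
x+\beta_s-2s\xi\in\Omega\text{ for all }s\le T\big].
\]
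Hence $G$ is jointly convex, by Pr\'ekopa's theorem. Let $J$ be the gradient at $x$ of
$P_Ty_i$, where $y_i$ is the coordinate function. At $\xi=0$,
\[
\nabla_x^2G=\nabla^2f,\qquad\nabla_x\partial_{\xi_i}G=J-e_i,\qquad
\partial_{\xi_i}^2G\le2T.
\]
Since the Hessian of $G$ is nonnegative,
\be\label{star}
|e^i-J\cdot e|\le\sqrt{2TW}.
\ee

Take $T=N^2L_i^2$ with $N\ge1$. By (\ref{decay}),
$\int_{B_R(x)}y_i^2\,dm\le CL_i^2v(R)$ for $R\ge L_i$. So Lemma \ref{diffusion}(a) and
(d) give $|J|\le C/N$. For $k<i$, we apply (\ref{star}) to the vector $e_k$ and use
Part (a). This gives $|J\cdot e_k|\le CNL_i/L_k$. We insert the latter bound in
(\ref{star}) for the components $k<i$, and the former for $k\ge i$. With
$\zeta_k=|e^k|/L_k$ and $\zeta=\sum_k\zeta_k$, we obtain
\[
\zeta_i\le CN\Big(\sqrt W+\sum_{k<i}\zeta_k\Big)+\frac CN\,\zeta
\quad\text{for every }N\ge1.
\]
By induction on $i$, for every $\eta>0$ there is $C_\eta=C_\eta(n,a)$ such that
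$\zeta_i\le C_\eta\sqrt W+\eta\zeta$. Indeed, we first choose $N$ so that $C/N\le\eta/2$,
and then use the induction hypothesis with $\eta/(2nCN)$ in place of $\eta$. Summing
over $i$ with $\eta=1/(2n)$, we get $\zeta\le C\sqrt W$. This is the lower bound.
\end{proof}

\begin{remark}
The restriction $n\le5$ comes from the sum over scales. Suppose that
$L_2=\cdots=L_{n-1}=1$, that $L_1$ is large and that $L_n\le R\le1$. The two extreme
choices of $I$ in (\ref{product}) give
\[
\frac{g_1}{\rho_1}\le C\min\Big(L_1^{-1}R^{3-n},\ RL_1^{(n-3)/(n-1)}\Big).
\]
The two expressions agree at $R=L_1^{-2/(n-1)}$, where their value is
$L_1^{(n-5)/(n-1)}$. This is small for $n\le4$, equal to one for $n=5$, and unbounded
for $n\ge6$. Thus the argument is exactly critical in dimension five, and it does not
give Theorem \ref{main} in higher dimensions.
\end{remark}

\end{document}
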